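\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title{Effective Iitaka fibrations for semi log canonical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{notation2}{Notation}

\begin{document}

\begin{abstract}
Let $(X,B)$ be a projective semi log canonical pair of dimension $n$ whose coefficients lie in a fixed rational DCC set. We show that the base of its Iitaka fibration is birational to the image of $|\lfloor m(K_X+B)\rfloor|$, where $m$ depends only on $n$ and on this set. If the set is finite, the same linear system gives the Iitaka fibration on every irreducible component of $X$. We do not assume that $K_X+B$ is nef or that the canonical ring is finitely generated. As an application, one plurigenus, of degree depending only on the dimension, decides whether an isolated $\bQ$-Gorenstein singularity is log terminal or log canonical.
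\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}\label{se0}

Our aim is to prove the effective Iitaka fibration conjecture for non-normal varieties. Let $(X,B)$ be a projective semi log canonical (slc) pair. The sections of $kK_X+\lfloor kB\rfloor$ define a rational map $\phi_k$ on those components of $X$ where they do not all vanish. Let $Z_k$ be the closure of its image, and let $Z_k(X_i)$ be the closure of the image of an irreducible component $X_i$. These sets may be empty. The Iitaka fibration is $\phi_k$ for sufficiently divisible $k$, and the problem is to choose $k$ in terms of the dimension and the coefficients alone.

For normal $X$, Birkar and Zhang \cite{BZ} obtained a bound involving invariants of the general fibre. The uniform bound was recently proved by OpenAI (see \cite{O3}), and for DCC coefficients by Hu, Liu and Shen \cite{HLS}. For non-normal $X$, the two extreme cases are known. If $K_X+B$ is big on every component, one applies \cite{HMX} to the sections which vanish on the conductor. If $K_X+B\sim_{\bQ}0$, the problem is the slc index conjecture, proved in \cite{JL} up to dimension three and in \cite{O2}, \cite{HLS} in general. We treat all slc pairs.

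\begin{thm}\label{main}
Let $n$ be a positive integer and $\Phi\subset[0,1]\cap\bQ$ a DCC set. There is a positive integer $m=m(n,\Phi)$ with the following properties. Let $(X,B)$ be a projective slc pair of dimension $n$ with coefficients in $\Phi$, let $k$ be a positive multiple of $m$, and let $j\geq1$.
\begin{enumerate}
\item[(1)] The natural map $Z_{jk}\dashrightarrow Z_k$ is birational, that is, it is bijective on irreducible components and birational on each of them. In particular, if some plurigenus of $(X,B)$ is non-zero, then so is the $m$-th one, and $\kappa:=\kappa(X,K_X+B)=\dim Z_m$.
\item[(2)] If $\Phi$ is finite or consists of standard coefficients, then the map $Z_{jk}(X_i)\dashrightarrow Z_k(X_i)$ is birational for every irreducible component $X_i$ of $X$.
\item[(3)] If $\kappa\geq0$, then $h^0(X,l(K_X+B))=v\,l^{\kappa}/\kappa!+o(l^\kappa)$ for sufficiently divisible $l$, where $v$ lies in a DCC set of positive rational numbers depending only on $n$ and $\Phi$.
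\end{enumerate}
\end{thm}

In (1) and (2) it is understood that the target is empty only if the source is. Part (2) also controls the components of $X$ which dominate no component of $Z_k$; we do not prove it for arbitrary DCC sets. All three parts apply to simple normal crossing varieties, with a constant independent of the number of components.

There are two obstacles to deducing the theorem from the normal case. First, sections are usually glued by taking norms under finite groups of B-birational transformations (\cite{F1}, \cite{FG}, \cite{HX}). When $\kappa>0$ the orders of these groups are unbounded (see Example (\ref{ex1})). Secondly, we cannot replace $X$ by a good minimal model, since the canonical ring of a normal crossing surface need not be finitely generated \cite{K2}. Minimal models of the separate components are in general incompatible with the gluing (see Example (\ref{ex2})). We therefore prove a statement about arbitrary systems of residue equations, Theorem (\ref{systems}), which is better suited to induction.

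The theorem has a local counterpart for the plurigenera $\delta_k$ of Watanabe \cite{W}. For surfaces, criteria of this kind are due to Okuma \cite{Ok}.

\begin{thm}\label{local}
For every $n\geq2$ there is a positive integer $m$ with the following properties. Let $(x\in X)$ be a normal isolated singularity of dimension $n$. If $\delta_m(x\in X)=0$, then $\delta_k(x\in X)=0$ for all $k$. If $K_X$ is $\bQ$-Cartier, then $X$ is log terminal if and only if $\delta_m=0$, and log canonical if and only if $\delta_m\leq1$.
\end{thm}

We use the existence of good minimal models (\cite{O1}, \cite{HJL}) and the results of \cite{HLS} on normal pairs. These are recent preprints, and we state exactly what we take from them in Section \ref{se1}. The construction of sections stratum by stratum is Fujino's method of admissible sections \cite{F1}, which we combine with Koll\'ar's theory of sources \cite{K1}. Bounding a character by reading it on a minimal log canonical center is a technique of \cite{F2}; it is applied to inertia characters and moduli denominators in \cite{HLS}.

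The paper is arranged as follows. Section \ref{se1} contains notation and the quoted theorems. Section \ref{se2} compares residues on minimal strata. In Section \ref{se3} we prove a chain condition for log canonical rings and construct invariant sections of bounded degree. Theorem (\ref{main}) is proved in Section \ref{se4}. Section \ref{se5} gives two examples, and Section \ref{se6} contains the proof of Theorem (\ref{local}).

\begin{notation2}
(1) We work over $\bC$, and our terminology for pairs is that of \cite{K1}. Boundaries have rational coefficients. Lc and dlt pairs are irreducible.

(2) A birational map of pairs is \emph{B-birational} if the two log canonical divisors have the same pull-back to a common resolution.

(3) For a graded subspace $V$ of a graded domain, $Q(V)$ is the field generated over $\bC$ by the quotients of non-zero elements of $V$ of equal degree.
\end{notation2}

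\section{Preliminaries}\label{se1}

We begin with pluricanonical forms and their residues.

\begin{notation}\label{forms}
A \emph{$k$-form} on a variety $Y$ of dimension $d$ is an element of $(\bigwedge^d\Omega_{\bC(Y)/\bC})^{\otimes k}$. For a pair $(Y,\Delta)$ and a non-zero $k$-form $s$ we put
$$
(s):=\dv s+k\Delta,\qquad A_k(Y,\Delta):=\{s\mid (s)\geq0\}\cup\{0\}.
$$
Thus $A_k(Y,\Delta)=H^0(Y,kK_Y+\lfloor k\Delta\rfloor)$. A form lies in $A_k$ as soon as one of its powers $s^j$ lies in $A_{jk}$.

Let $(Y,\Delta)$ be dlt. A \emph{stratum} is either $Y$ itself or a log canonical center; the latter are the \emph{proper} strata. Each stratum $T$ carries a dlt pair $(T,\Delta_T)$ by adjunction, whose strata are the strata of $Y$ contained in $T$. If $k$ is even and $(s)\geq0$ at the generic point of $T$, the Poincar\'e residue $\Res_Ts$ is a well-defined $k$-form on $T$. Residues are multiplicative and transitive. We have $\Res_Ts=0$ if $T\subset\Supp(s)$, and $(\Res_Ts)=(s)|_T$ otherwise (see \cite[Section 4.2]{K1}).
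\end{notation}

\begin{defn}\label{closed}
A set $\Phi\subset[0,1]\cap\bQ$ containing $0$ and $1$ is \emph{closed} if it contains every number $(r-1+\sum n_jb_j)/r\leq1$, where $r\geq1$ and $n_j\geq0$ are integers and $b_j\in\Phi$. If a dlt pair has coefficients in a closed set, so do all its strata. Every rational DCC set lies in a closed DCC set (see \cite[Section 3.4]{HMX}). For a positive integer $q$ put
$$
\Phi_q:=\{1-c/r\mid r\in\bZ_{>0},\ c\in\tfrac1q\bZ\cap[0,1]\}.
$$
This DCC set is closed, because its elements outside $\frac1q\bZ$ are at least $1/2$, so that at most one of them occurs in a sum smaller than $1$. Every finite set lies in some $\Phi_q$, and $\Phi_1$ is the set of standard coefficients. If $q\mid k$ and $b=1-c/r\in\Phi_q$, then $kb\in\frac1r\bZ$. Hence the fractional part of $kb$ satisfies
\begin{equation}\label{frac}
\{kb\}\leq 1-1/r\leq b.
\end{equation}
\end{defn}

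We now quote the results on normal pairs. The termination statement in the first one uses \cite[Theorem 4.1]{B1}.

\begin{thm}[{\cite{O1}, \cite[Theorem 1.1]{HJL}}]\label{gmm}
Let $(Y,\Delta)$ be a $\bQ$-factorial dlt pair, projective over a quasi-projective variety $U$, with $K_Y+\Delta$ pseudo-effective over $U$. Then some $(K_Y+\Delta)$-MMP over $U$ ends with a model whose log canonical divisor is semiample over $U$.
\end{thm}

\begin{notation}\label{cbf}
Let $(Y,\Delta)$ be a projective lc pair, $f:Y\to Z$ a contraction, and $\eta$ a $k$-form with $(\eta)=kf^*D$. Let $Z'\to Z$ be a normal projective birational model and $P\subset Z'$ a prime divisor. Pull $(Y,\Delta)$ back crepantly to a model lying over $Z'$, and let $t_P\geq0$ be the log canonical threshold of the pull-back of $P$ over the generic point of $P$. With $D_{Z'}$ the pull-back of $D$, put
$$
B_{Z'}:=\sum_P(1-t_P)P,\qquad M_{Z'}:=D_{Z'}-K_{Z'}-B_{Z'}.
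$$
If $(Y,\Delta)$ is klt over the generic point of $Z$, then $M_{Z'}$ is $\bQ$-Cartier and nef for all sufficiently high $Z'$ by \cite[Theorem 0.2]{Am}.
\end{notation}

\begin{thm}[{\cite[Corollaries 1.2, 1.5 and Theorem 1.6]{HLS}}]\label{hls}
Fix $n$ and a DCC set $\Phi\subset[0,1]\cap\bQ$. Let $(Y,\Delta)$ range over projective lc pairs of dimension $\leq n$.
\begin{enumerate}
\item[(1)] There is $a=a(n,\Phi)$ such that $a(K_Y+\Delta)\sim0$ whenever $K_Y+\Delta\sim_\bQ0$ and the coefficients lie in $\Phi$.
\item[(2)] For each $p$ there is $\ell(p)=\ell(n,p)$ such that, if $p(K_Y+\Delta)\sim0$, every B-birational self-map acts on $A_p(Y,\Delta)$ by an $\ell(p)$-th root of unity.
\item[(3)] For the pairs with coefficients in $\Phi$ and $\kappa=\kappa(K_Y+\Delta)\geq0$, the Iitaka volumes $\limsup_k\kappa!\dim A_k(Y,\Delta)/k^\kappa$ form a DCC set.
\item[(4)] In Notation (\ref{cbf}) there is $p=p(n,k)$ such that $pM_{Z'}$ is an integral divisor for every $Z'$.
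\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{BZ}, \cite[Theorem 1.3]{B2}}]\label{bz}
Fix positive integers $n,c$ and a DCC set $\Lambda\subset[0,1]$. Let $(W,\Theta)$ be a projective lc pair of dimension $\leq n$ with coefficients in $\Lambda$. Suppose that $cM$ is nef and Cartier and that $K_W+\Theta+M$ is big. Then $|\lfloor k(K_W+\Theta+M)\rfloor|$ is birational for all positive multiples $k$ of an integer depending only on $n,c,\Lambda$. The volumes of these divisors $K_W+\Theta+M$ form a DCC set.
\end{thm}

\begin{notation}\label{piece}
From now on we fix $n$ and a closed DCC set $\Phi$. We fix an even integer $a$ as in Theorem (\ref{hls}) (1), divisible by $q$ if $\Phi=\Phi_q$. A \emph{piece} is a projective dlt pair of dimension $\leq n$ with coefficients in $\Phi$. It may be a point. We write
$$
A(Y,\Delta):=\bigoplus_{k>0,\ a\mid k}A_k(Y,\Delta).
$$
A piece is \emph{good} if $K_Y+\Delta$ is semiample. We then denote the associated contraction by $f:Y\to Z$ and put $L:=\bC(Z)$. By Theorem (\ref{hls}) (1), applied to the general fibre, there is an $a$-form $\eta_0$ such that $(\eta_0)$ is vertical. Hence $(\eta_0)$ is the pull-back of an ample $\bQ$-divisor on $Z$.

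The B-birational self-maps of a good piece act on $A_k$ through a finite group when $k$ is sufficiently divisible (\cite[Theorem 1.1]{FG}, \cite{HX}). So they act on $Z$ through a finite group. Taking powers, we see that every element of every $A_k$ has a finite orbit.
\end{notation}

The next two lemmas allow us to change models without losing track of residues.

\begin{lem}[{cf.~\cite[Claim $(A_n)$]{F1}}]\label{lift}
Let $\alpha:V\to Y$ be a log resolution of a dlt pair, with $K_V+\Delta_V=\alpha^*(K_Y+\Delta)$. For each stratum $T$ of $Y$ there is a stratum $T_V$ of $(V,\Delta_V^{=1})$ which maps birationally to $T$ and satisfies $\Res_{T_V}\alpha^*s=\alpha^*\Res_Ts$.
\end{lem}

\begin{proof}
This is clear if $T=Y$. Otherwise take a component $E$ of $\lfloor\Delta\rfloor$ containing $T$. Its strict transform maps birationally and crepantly to $(E,\Delta_E)$, with the same residue. We conclude by induction on the codimension of $T$.
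\end{proof}

\begin{lem}\label{replace}
Let $(Y_i,\Delta_i)$ be finitely many pieces with the same function field, and assume that $A:=\bigcap_iA(Y_i,\Delta_i)\neq0$. Then $A=A(Y,\Delta)$ for a good piece with the same function field and the following properties.
\begin{enumerate}
\item[(1)] If $T$ is a stratum of some $(Y_i,\Delta_i)$, then either $\Res_T$ vanishes on $A$, or $T$ is birational to a stratum $T'$ of $(Y,\Delta)$ in such a way that $\Res_T=\Res_{T'}$ on $A$.
\item[(2)] Every birational self-map $g$ of $Y$ with $g^*A=A$ is B-birational.
\end{enumerate}
\end{lem}

\begin{proof}
On a common log resolution $V$, let $\Theta_i$ be the strict transform of $\Delta_i$ plus the reduced exceptional divisor over $Y_i$. Let $\Theta$ be the coefficientwise minimum of the $\Theta_i$. Then $(V,\Theta)$ is a piece and $A(V,\Theta)=A$. Let $(Y,\Delta)$ be its minimal model from Theorem (\ref{gmm}).

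Suppose that $\Res_Ts\neq0$ for some homogeneous $s\in A$, and take $T_V$ as in Lemma (\ref{lift}). The divisors which cut out $T_V$ must have coefficient one in $\Theta$, and $T_V\not\subset\Supp(s)$ on $(V,\Theta)$. Every curve contracted during the MMP lies in the transform of $\Supp(s)$. So the MMP is an isomorphism at the generic point of $T_V$, which gives (1).

For sufficiently divisible $k$ the system $A_k$ is free on $Y$. So the discrepancy of any divisor $E$ over $(Y,\Delta)$ equals $\min_{s\in A_k}\operatorname{ord}_E(\dv s)/k$. This gives (2).
\end{proof}

\section{Sources and Residues}\label{se2}

In this section $(Y,\Delta)$ is a dlt pair and $f:Y\to Z$ is a projective contraction of quasi-projective varieties with $K_Y+\Delta\sim_{\bQ,Z}0$. We fix a subvariety $W\subset Z$ which is the image of a stratum. All forms have even degree. A form $s$ is \emph{regular over $W$} if $(s)\geq0$ over a neighborhood of the generic point of $W$.

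\begin{defn}[{cf.~\cite[Section 4.5]{K1}}]
A \emph{source over $W$} is a stratum $S$ which is minimal among those whose image contains $W$.
\end{defn}

The following is Koll\'ar's theorem on sources. We recall its derivation because we need the compatibility with residues in every even degree.

\begin{prop}\label{link}
Every source $S$ over $W$ has image $W$. Let $L_S$ be the algebraic closure of $\bC(W)$ in $\bC(S)$.
\begin{enumerate}
\item[(1)] For any other source $S'$ over $W$ there is a birational map $\lambda:S\dashrightarrow S'$ over $W$ such that $\Res_Ss=\lambda^*\Res_{S'}s$ for all $s$ regular over $W$.
\item[(2)] The extension $L_S/\bC(W)$ is Galois. Each element $\sigma$ of its Galois group is induced by a birational self-map $\sigma_S$ of $S$ which fixes $\Res_Ss$ for all $s$ regular over $W$.
\item[(3)] If $T\supset S$ is a stratum with image $W$, then $\Res_S$ is injective on $A_k(T,\Delta_T)$.
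\end{enumerate}
\end{prop}

\begin{proof}
By \cite[Theorem 4.40]{K1}, any two sources are joined by a chain of sources in which neighbors $S_1,S_2$ are directly $\bP^1$-linked. This means the following. They lie in a stratum $T$ with $f(T)=f(S_1)=f(S_2)$. Over this image, $(T,\Delta_T)$ is B-birational to a pair with a $\bP^1$-fibration $\pi$ whose horizontal boundary consists of two sections, the transforms of $S_1$ and $S_2$.

So all sources have the same image. It is $W$, because a stratum with image $W$ contains a source. Let $x$ be a fibre coordinate of $\pi$ with its zero and pole on the two sections. If $s$ is a $k$-form regular over $W$, then $\Res_Ts=(dx/x)^k\wedge\pi^*u$ for a $k$-form $u$ on the base of $\pi$. Its two residues are $u$ and $(-1)^ku=u$. This proves (1).

For (2), choose an \'etale map $Z'\to Z$ and a point $w'\in Z'$ over the generic point of $W$ with residue field $L_S$. The components of $S\times_ZZ'$ over $w'$ are sources for $Y\times_ZZ'\to Z'$. They correspond to the factors of $L_S\otimes_{\bC(W)}L_S$. The diagonal factor gives a component $S_{\mathrm{id}}$ in whose function field the residue field of $w'$ is algebraically closed. By (1), all the components have this property. Hence every factor is $L_S$, and the extension is Galois. Each component $S_\sigma$ projects birationally to $S$. The composites $S\dashrightarrow S_{\mathrm{id}}\dashrightarrow S_\sigma\dashrightarrow S$, with the middle map given by (1), preserve residues and induce all elements of the Galois group.

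For (3), let $0\neq u\in A_k(T,\Delta_T)$. The effective divisor $(u)$ is $\bQ$-linearly trivial over $W$, hence vertical. So it does not contain $S$.
\end{proof}

The next lemma is a relative form of \cite[Lemma 1.7]{F2} which keeps track of residues.

\begin{lem}\label{transport}
Let $g$ be a B-birational self-map of $(Y,\Delta)$ covering an automorphism $\bar g$ of $Z$, and let $S$ be a source over $W$. Then $\bar g(W)$ is the image of a stratum. For every source $S'$ over $\bar g(W)$ there is a birational map $g_S:S\dashrightarrow S'$ covering $\bar g$ such that
$$
\Res_S(g^*s)=g_S^*\Res_{S'}s
$$
for all $s$ regular over $\bar g(W)$.
\end{lem}

\begin{proof}
Take a common log resolution $\alpha,\beta:V\to Y$ with $\beta=g\circ\alpha$. Lift $S$ through $\alpha$ to $S_V$ by Lemma (\ref{lift}). Then $T:=\beta(S_V)$ is a stratum with image $\bar g(W)$, and $\dim T\leq\dim S$. The same argument for $g^{-1}$ shows that the sources over $W$ and over $\bar g(W)$ have equal dimension. So $T$ is a source and $\dim T=\dim S_V$. By Proposition (\ref{link}) (1) we may assume that $S'=T$.

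Let $x_1,\dots,x_r$ and $y_1,\dots,y_r$ be local equations of the boundary components at the generic points of $T$ and $S_V$. Then $\beta^*x_i$ is a unit times $\prod_jy_j^{c_{ij}}$, and for $k$-forms we get
$$
\Res_{S_V}\beta^*s=\det(c_{ij})^k\,(\beta|_{S_V})^*\Res_Ts.
$$
Since $\beta$ is crepant, the left side is non-zero when $s$ is a local generator. So $\det(c_{ij})\neq0$.

Let $v$ be a monomial valuation in the $y_j$ with positive weights which are linearly independent over $\bQ$. Its value group is $\bigoplus\bZ v(y_j)$ and its residue field is $\bC(S_V)$. The numbers $v(x_i)$ are also linearly independent, so $v$ is monomial in the $x_i$ as well. Thus its value group is $\bigoplus\bZ v(x_i)$ and its residue field is $\bC(T)$. It follows that $\det(c_{ij})=\pm1$ and that $S_V\to T$ is birational. As $k$ is even, the lemma follows.
\end{proof}

We close the section with an extension lemma. It is not needed for parts (1) and (3) of Theorem (\ref{main}).

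\begin{lem}\label{extend}
Assume that $\Phi=\Phi_q$. Let $(Y,\Delta)$ be a good piece none of whose proper strata dominates $Z$, and let $a\mid k$. Suppose that forms $u_E\in A_k(E,\Delta_E)$ are given on the components $E$ of $\lfloor\Delta\rfloor$, and that their residues agree on the strata of codimension two. Then there is $s\in A_k(Y,\Delta)$ with $\Res_Es=u_E$ for every $E$.
\end{lem}

\begin{proof}
By \cite{Sz} there is a log resolution $\alpha:V\to Y$ which is an isomorphism at the generic points of all strata. Write $\alpha^*(K_Y+\Delta)=K_V+\Sigma+C$, where $\Sigma$ is the strict transform of $\lfloor\Delta\rfloor$ and the coefficients of $C$ are smaller than $1$. Put
$$
N:=kK_V+k\Sigma+\lfloor kC\rfloor,\qquad F:=\lceil\{kC\}-C\rceil .
$$
The forms $u_E$ glue to a section of $N$ on the simple normal crossing divisor $\Sigma$. The divisor $F$ is effective and has no component in $\Sigma$. It is exceptional by (\ref{frac}). Hence $H^0(V,N+F)=A_k(Y,\Delta)$, and it is enough to show that this space maps onto $H^0(\Sigma,(N+F)|_\Sigma)$. We have
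\begin{equation}\label{adj}
N+F-\Sigma=K_V+\bigl\{C-\{kC\}\bigr\}+(k-1)\alpha^*(K_Y+\Delta).
\end{equation}
The last term is semiample. Since $\Sigma$ is vertical, it is contained in an effective divisor which is $\bQ$-linearly equivalent to that term. By Koll\'ar's injectivity theorem (see \cite[Corollary 5.12]{EV}), the map $H^1(V,N+F-\Sigma)\to H^1(V,N+F)$ is injective. This gives the surjectivity.
\end{proof}

\section{Chain Conditions and Invariant Sections}\label{se3}

The first proposition will replace finite generation when the gluing maps generate an infinite group.

\begin{prop}\label{chain}
The algebras $A(Y,\Delta)$ of the pieces with a given function field satisfy the descending chain condition.
\end{prop}

\begin{proof}
Consider a descending chain of non-zero such algebras. The Kodaira dimension is eventually constant. By Theorem (\ref{hls}) (3), so is the Iitaka volume. It remains to show that $A'\subset A$ implies $A'=A$ when the Kodaira dimensions and the Iitaka volumes agree. By Lemma (\ref{replace}) both algebras come from good pieces, with bases $Z'$ and $Z$ of the same dimension $\kappa$. By Notation (\ref{forms}) we need only compare them in sufficiently divisible degrees. This settles the case $\kappa=0$.

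Let $\kappa>0$. The fields $\bC(Z')\subset\bC(Z)$ are algebraically closed in the given function field, so they are equal. For sufficiently divisible $k$ and $0\neq s\in A'_k$, there are very ample divisors $H$ and $H'$ such that
$$
A_{jk}=H^0(Z,jH)\,s^j,\qquad A'_{jk}=H^0(Z',jH')\,s^j\qquad(j\geq1).
$$
Let $P$ and $P'$ be their pull-backs to a common resolution. Since $|P'|$ is free and $A'_k\subset A_k$, we have $N:=P-P'\geq0$. Both $P$ and $P'$ are nef, so
$$
0=P^\kappa-P'^{\,\kappa}\geq N\cdot P'^{\,\kappa-1}\geq0 .
$$
Hence $N$ is exceptional over $Z'$, and $H^0(jP)=H^0(jP')$ for every $j$.
\end{proof}

The groups acting on $Z$ have unbounded order. Their stabilizers, however, act on log forms through characters of bounded order.

\begin{prop}\label{character}
Let $f:(Y,\Delta)\to Z$ and $W$ be as in Section \ref{se2}, with $\dim Y\leq n$. Let $\theta$ be a $p$-form with $(\theta)=0$, where $p$ is even. Let $g$ be a B-birational self-map covering an automorphism of $Z$ which fixes $W$ pointwise. Write $g^*\theta=u\theta$, where $u$ is a unit on $Z$. Then $(u|_W)^{\ell(p)}=1$.
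\end{prop}

\begin{proof}
Take a source $S$ over $W$ and put $\theta_S:=\Res_S\theta$. Lemma (\ref{transport}) gives a birational self-map $g_S$ of $S$ over $W$ with $g_S^*\theta_S=(u|_W)\theta_S$. After composing it with a map from Proposition (\ref{link}) (2), we may assume that it acts trivially on $L_S$. It then restricts to a birational self-map of a general fibre $F$ of the Stein factorization of $S\to W$.

Dividing $\theta_S$ by a $p$-form on the base, we get a $p$-form $\theta_F$ with $(\theta_F)=0$ on the projective lc pair $(F,\Delta_S|_F)$. The map $g_S|_F$ multiplies $\theta_F$ by the value of $u$ at $f(F)$. In particular it is B-birational, and Theorem (\ref{hls}) (2) applies. If $F$ is a point, then $g_S$ is the identity and $u|_W=1$.
\end{proof}

\begin{defn}\label{volume}
A graded domain $R$ over $\bC$ \emph{has volume $v$} if $\dim R_k=v\,k^\kappa/\kappa!+o(k^\kappa)$ as $k$ runs over the multiples of some positive integer, where $\kappa$ is the transcendence degree of $Q(R)$.

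Suppose that a graded subalgebra $R'\subset R$ contains a non-zero homogeneous ideal of $R$. Then $xR\subset R'\subset R$ for some homogeneous $x\neq0$. So $Q(R')=Q(R)$, and $R'$ has volume $v$ if and only if $R$ does.
\end{defn}

The following proposition produces the integer $m$ of the main theorem.

\begin{prop}\label{invariant}
There are a positive multiple $m$ of $a$ and a DCC set $\cV\subset\bQ_{>0}$, depending only on $n$ and $\Phi$, with the following property. Let $(Y,\Delta)$ be a good piece none of whose proper strata dominates $Z$, and let $\Gamma$ be any group of B-birational self-maps. Put
$$
V_k:=\{s\in A_k(Y,\Delta)^\Gamma\mid \Res_Ts=0\text{ for every proper stratum }T\}.
$$
Then $V_k\neq0$ and $Q(V_k)=L^\Gamma$ for every positive multiple $k$ of $m$. Moreover, $\bC\oplus A(Y,\Delta)^\Gamma$ has volume in $\cV$.
\end{prop}

\begin{proof}
Let $G$ be the image of $\Gamma$ in $\operatorname{Aut}Z$. It is finite by Notation (\ref{piece}).

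\emph{Step 1: an invariant form.} Apply Proposition (\ref{character}) to $\eta_0$ over the open set where $(\eta_0)=0$, taking for $W$ this whole open set. It shows that the kernel of $\Gamma\to G$ fixes $\eta_0^{\ell(a)}$. So $G$ acts semilinearly on the line $L\cdot\eta_0^{\ell(a)}$. By Hilbert's Theorem 90 this line contains a $\Gamma$-invariant form $\eta\neq0$, of degree $k_0:=a\ell(a)$.

Write $(\eta)=k_0f^*D$. Then $D$ is $G$-invariant, so it is the pull-back of an ample $\bQ$-divisor $D_0$ on $Z/G$. For $k_0\mid k$ we have
\begin{equation}\label{inv}
A_k(Y,\Delta)^\Gamma=H^0(Z/G,\lfloor kD_0\rfloor)\cdot\eta^{k/k_0}.
\end{equation}
If $Z$ is a point, there are no proper strata and we are done, with volume $1$. We assume from now on that $\dim Z>0$, and use Notation (\ref{cbf}) for $\eta$.

\emph{Step 2: adjunction on the quotient.} For each proper stratum $T$, choose a divisor over $Y$ with center $T$ and discrepancy $-1$. Since $f(T)\neq Z$, its valuation restricts on $L$ to a multiple of the valuation of a divisor $P_T$ over $Z$. This divisor has center $f(T)$, and $t_{P_T}=0$.

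Let $\rho:W\to Z/G$ be a projective resolution, and let $\pi:Z'\to W$ be the normalization of $W$ in $L$. Any model of $Z$ is dominated by a $G$-equivariant one. So we may take $W$ so high that $M_{Z'}$ is nef and that all the $P_T$ appear on $Z'$. For a prime divisor $P_0\subset W$, choose $P\subset Z'$ above it, with ramification index $e$. The numbers $t_P$ are $G$-invariant, and we put
$$
B_W:=\sum_{P_0}(1-t_P/e)P_0,\qquad M_W:=\rho^*D_0-K_W-B_W .
$$
The Hurwitz formula gives $K_{Z'}+B_{Z'}=\pi^*(K_W+B_W)$ for compatible canonical divisors. Hence $M_{Z'}=\pi^*M_W$, and $M_W$ is nef.

\emph{Step 3: the denominators of $M_W$.} Let $p$ be the least common multiple of $k_0$ and the integer $p(n,k_0)$ of Theorem (\ref{hls}) (4). We claim that $p\,\ell(p)M_W$ is integral, hence Cartier.

Fix $P_0$, $P$ and $e$ as above. Put $t:=t_P$, and let $d$ be the coefficient of $P$ in $D_{Z'}$. Modulo $\bZ$, the coefficient of $P$ in $M_{Z'}$ is $d+t$, and that of $P_0$ in $M_W$ is $(d+t)/e$. In particular $p(d+t)\in\bZ$. Choose $g\in\Gamma$ whose image $\bar g$ generates the inertia group of $P$. Choose a uniformizer $z\in L$ at $P$ with $\bar g^*z=\zeta z$, where $\zeta$ is a primitive $e$-th root of unity.

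Let $U\subset Z'$ be a small smooth $\bar g$-invariant neighborhood of the generic point of $P$. Let $f':(Y',\Delta')\to U$ be the restriction to $U$ of a crepant resolution of $(Y,\Delta)$ lying over $Z'$. We may assume that $\dv z=P$ and $D_{Z'}=dP$ on $U$. We may also assume that $\Supp\Delta'\cup f'^{-1}(P)$ has simple normal crossings and that all its vertical components dominate $P$. Write
$$
\Delta'+tf'^*P=\Delta^+-N,
$$
with $\Delta^+$ and $N$ effective and without common components. The $p$-form $\theta:=z^{-p(d+t)}\eta^{p/k_0}$ satisfies $\dv\theta+p\Delta^+=pN$.

The horizontal components of $N$ are exceptional over $Y$. A component of $f'^*P$ which computes $t$ does not occur in $N$. Hence $f'_*\mathcal O_{Y'}(\lfloor jN\rfloor)=\mathcal O_U$ for all $j\geq0$. By Theorem (\ref{gmm}), the dlt pair $(Y',\Delta^+)$ has a minimal model $(Y_P,\Delta_P)$ over $U$ on which the transform of $N$ is semiample over $U$. This transform is therefore zero, that is, $(\theta)=0$ on $(Y_P,\Delta_P)$. So $(Y_P,\Delta_P)$ is crepant to $(Y',\Delta'+tf'^*P)$, and $P\cap U$ is the image of one of its strata.

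Since $g^*\theta=\zeta^{-p(d+t)}\theta$, the map $g$ is B-birational on $(Y_P,\Delta_P)$. By Proposition (\ref{character}), $e$ divides $\ell(p)\,p(d+t)$. This is the claim.

\emph{Step 4: the sections.} Let $\Theta$ be the strict transform of $\rho_*B_W$ plus the reduced exceptional divisor of $\rho$. We may assume that it has simple normal crossing support. If $P$ is a divisor on $Z$ itself, then $t_P\in[0,1]$ lies in an ACC set depending only on $n$ and $\Phi$, by \cite[Theorem 1.1]{HMX}. So the coefficients of $\Theta$ lie in a fixed DCC set $\Lambda$, which we enlarge so that it contains $\Phi_1$.

The divisor $\Theta-B_W$ is effective and exceptional. Hence $K_W+\Theta+M_W$ is big and has the same volume as $D_0$. The assertion on volumes now follows from (\ref{inv}) and Theorem (\ref{bz}).

Put $\Theta_r:=\Theta-\frac1r\lfloor\Theta\rfloor$. For large $r$ the divisor $K_W+\Theta_r+M_W$ is still big. Although $r$ is not bounded, the coefficients of $\Theta_r$ lie in $\Lambda$. Let $m$ be a common multiple of $k_0$ and of the integer given by Theorem (\ref{bz}) for $c=p\,\ell(p)$. For $m\mid k$, the space
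$$
H^0(W,\lfloor k(K_W+\Theta_r+M_W)\rfloor)\subset L^G
$$
is non-zero, and its quotients generate $L^G$.

Let $h\neq0$ be an element of this space. Then $\dv h+kD_0\geq0$ on $Z/G$. Each divisor $\pi(P_T)$ has coefficient one in $B_W$ and in $\Theta$, so $\dv h+k\rho^*D_0$ has coefficient at least $k/r$ along it. Thus the effective $\bQ$-Cartier divisor $\dv h+kD$ on $Z$ contains $f(T)$ in its support. Therefore $h\eta^{k/k_0}\in V_k$.
\end{proof}

\section{Iitaka fibrations of slc pairs}\label{se4}

In this section $m$ and $\cV$ are as in Proposition (\ref{invariant}). We first enlarge the class of slc pairs.

\begin{defn}\label{system}
A \emph{gluing system} $\cS$ consists of finitely many pieces $(Y_i,\Delta_i)$, possibly of different dimensions, and finitely many equations in unknowns $s_i\in A_k(Y_i,\Delta_i)$. Each equation has one of the forms
$$
\Res_Ts_i=\tau^*\Res_{T'}s_j,\qquad\qquad \Res_Ts_i=0 .
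$$
Here $T$ and $T'$ are strata, not necessarily proper, and $\tau:T\dashrightarrow T'$ is an arbitrary birational map. We allow $i=j$.

For positive multiples $k$ of $a$, let $R_k$ be the space of solutions. Put $R_+:=\bigoplus R_k$ and $R=R(\cS):=\bC\oplus R_+$. Let $\operatorname{pr}_i$ be the projection from $R$ to the domain $\bC\oplus A(Y_i,\Delta_i)$. The ring $R$ is reduced. If $R_+\neq0$, each of its minimal primes is the kernel of some $\operatorname{pr}_i$, and $R_+$ is not one of them.
\end{defn}

\begin{thm}\label{systems}
Let $\cS$ be a gluing system with $R_+\neq0$, and let $k$ be a positive multiple of $m$.
\begin{enumerate}
\item[(I)] Let $\fp$ be a minimal prime of $R$. The space $\{s\in R_k\mid s\fp=0\}$, which embeds in $R/\fp$, is non-zero, and its quotients generate $Q(R/\fp)$. Moreover, $R/\fp$ has volume in $\cV$.
\item[(II)] Assume that $\Phi=\Phi_q$. If $\operatorname{pr}_i(R_+)\neq0$, then $\operatorname{pr}_i(R_k)\neq0$ and $Q(\operatorname{pr}_i(R_k))=Q(\operatorname{pr}_i(R))$.
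\end{enumerate}
\end{thm}

\begin{proof}
We use induction on the largest dimension $d$ of a piece and, for fixed $d$, on the number of pieces of dimension $d$. For the empty system there is nothing to prove. Let $\dim Y_1=d$.

Let $\cS'$ be the system obtained by deleting the first piece and putting $s_1=0$ in all the equations. It precedes $\cS$ in the induction, and $R(\cS')=\bC\oplus\fq$, where $\fq:=\ker\operatorname{pr}_1$. So we may assume that $\operatorname{pr}_1(R_+)\neq0$.

Whenever we change a piece by Lemma (\ref{replace}), we rewrite the equations by part (1) of that lemma. A residue which vanishes identically is replaced by $0$.

\emph{Step 1: equations on the whole of $Y_1$.} Since $d$ is maximal, an equation which involves the stratum $Y_1$ itself has the form $s_1=\tau^*s_j$.

Suppose that there is such an equation with $j\neq1$. Identify the two function fields by $\tau$. By Lemma (\ref{replace}), we can replace the two pieces by a single one with algebra $A(Y_1,\Delta_1)\cap A(Y_j,\Delta_j)$. The solutions do not change, and we conclude by induction.

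Otherwise these equations say that $s_1$ is invariant under the group $\Gamma$ generated by finitely many birational self-maps $\tau$. So $s_1$ lies in
$$
A:=\bigcap_{\gamma\in\Gamma}\gamma^*A(Y_1,\Delta_1).
$$
By Lemma (\ref{replace}) and Proposition (\ref{chain}), $A$ is already the intersection of finitely many of these algebras, among which we include $A(Y_1,\Delta_1)$. It is $\Gamma$-stable. We use Lemma (\ref{replace}) to replace the first piece by a good piece $(Y,\Delta)$ with algebra $A$. The solutions do not change, and $\Gamma$ now consists of B-birational maps. Every other equation involves $s_1$ only through its residues on proper strata.

\emph{Step 2: some proper stratum of $Y$ dominates $Z$.} Let $S$ be a source over $Z$, so that $\dim S<d$. We shall replace $Y$ by pieces of smaller dimension without changing $R$.

By Proposition (\ref{link}) (3), $\Res_S$ is injective on $A$. We claim that its image is the set of $u\in A(S,\Delta_S)$ which satisfy
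\begin{equation}\label{e1}
u=\sigma_S^*u\qquad\text{for all }\sigma\in\operatorname{Gal}(L_S/L).
\end{equation}
Residues satisfy (\ref{e1}) by Proposition (\ref{link}) (2). Conversely, write $(\eta_0)=af^*D$. Any non-zero $u\in A(S,\Delta_S)$ of degree $l$ equals $h(\Res_S\eta_0)^{l/a}$ with $h\in L_S$, and (\ref{e1}) says that $h\in L$. Then $(u)$ is the pull-back of $\dv h+lD$ by the surjection $S\to Z$. So $\dv h+lD\geq0$, and $u$ is the residue of $h\eta_0^{l/a}\in A$. This proves the claim.

Put $u=\Res_Ss_1$. By Lemma (\ref{transport}) and the injectivity of $\Res_S$, the equation $s_1=\tau^*s_1$ is equivalent to
\begin{equation}\label{e2}
u=\tau_S^*u .
\end{equation}

Now let $T$ be a proper stratum of $Y$. Choose sources $S_T\subset T$ and $S'_T\subset S$ over $f(T)$, and a map $\lambda_T:S_T\dashrightarrow S'_T$ as in Proposition (\ref{link}) (1). For a new unknown $u_T\in A(T,\Delta_T)$ consider the equation
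\begin{equation}\label{e3}
\Res_{S_T}u_T=\lambda_T^*\Res_{S'_T}u .
\end{equation}
Its right side is $\Res_{S_T}s_1$. So, by Proposition (\ref{link}) (3), it holds if and only if $u_T=\Res_Ts_1$.

Replace $Y$ by the piece $(S,\Delta_S)$ with unknown $u$ and the pieces $(T,\Delta_T)$ with unknowns $u_T$. Impose (\ref{e1}), (\ref{e2}) and (\ref{e3}), and substitute $u_T$ for $\Res_Ts_1$ in the remaining equations. We obtain a gluing system with the same ring, in which the projection to the piece $S$ plays the role of $\operatorname{pr}_1$. It has fewer pieces of dimension $d$, so (I) and (II) follow by induction.

In the remaining steps, no proper stratum of $Y$ dominates $Z$.

\emph{Step 3: proof of (I).} Let $V_l$ be as in Proposition (\ref{invariant}). For $s\in V_l$, the tuple $(s,0,\dots,0)$ satisfies all the equations and annihilates $\fq$. Thus
\begin{equation}\label{sandwich}
\bigoplus_{l>0,\ a\mid l}V_l\ \subset\ R/\fq\ \subset\ \bC\oplus A^\Gamma ,
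\end{equation}
and the left side is a non-zero ideal of the right side. The ideal $\fq$ is prime. If $\fp\supset\fq$, then $\fp=\fq$, and (I) follows from (\ref{sandwich}) and Proposition (\ref{invariant}).

Otherwise choose a homogeneous element $x\in\fq\setminus\fp$. Put $R':=\bC\oplus\fq=R(\cS')$ and $\fp':=\fp\cap R'$. Since $xR\subset R'$, we have $R'[1/x]=R[1/x]$. So $\fp'$ is a minimal prime of $R'$, and $R'/\fp'$ contains a non-zero homogeneous ideal of $R/\fp$. Suppose that $s\in\fq$ annihilates $\fp'$. For $y\in\fp$ we have $sy\in\fp'$, so $s^2y=0$. As $R$ is reduced, $s$ annihilates $\fp$. Hence (I) for $\fp$ follows from (I) for $\fp'$ and Definition (\ref{volume}).

\emph{Step 4: proof of (II).} For $i=1$ we use (\ref{sandwich}) and Proposition (\ref{invariant}) again. For the other pieces we define a system $\cS''$. Replace $Y$ by all its proper strata $(T,\Delta_T)$, with unknowns $u_T$, and impose the following equations:
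\begin{enumerate}
\item[(a)] $u_{T'}=\Res_{T'}u_T$ whenever $T'\subset T$;
\item[(b)] $u_S=\tau_S^*u_{S'}$, for each generator $\tau$ of $\Gamma$ and each proper stratum $S$ which is a source over its image, where $\tau_S:S\dashrightarrow S'$ is given by Lemma (\ref{transport});
\item[(c)] the equations of $\cS$ other than $s_1=\tau^*s_1$, with $u_T$ in place of $\Res_Ts_1$.
\end{enumerate}
Taking residues defines a map $R(\cS)\to R(\cS'')$ which commutes with $\operatorname{pr}_i$ for $i\neq1$. By induction it suffices to show that this map is surjective.

Take a solution of $\cS''$. By (a) and Lemma (\ref{extend}), there is $s\in A$ with $\Res_Ts=u_T$ for all proper strata $T$. Let $J\subset A$ be the ideal of forms whose residues vanish on all proper strata. By Proposition (\ref{link}) (3), membership in $J$ can be tested on the sources in (b). Hence $J$ is $\Gamma$-stable by Lemma (\ref{transport}), and (b) gives $\tau^*s-s\in J$ for each generator $\tau$. So the whole orbit of $s$ lies in $s+J$. This orbit is finite by Notation (\ref{piece}). Its average $s_1$ is $\Gamma$-invariant and has the residues $u_T$. Together with the given $s_i$ for $i\neq1$, it is a solution of $\cS$.
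\end{proof}

\begin{proof}[Proof of Theorem (\ref{main})]
Enlarge $\Phi$ to a closed DCC set, which we take to be some $\Phi_q$ in the situation of (2). The normalization of $X$, with the conductor and the transform of $B$, is a disjoint union of lc pairs. Take a log resolution $Y_i$ of each of them. Let $\Delta_i$ be the strict transform of the boundary plus the reduced exceptional divisor.

For even $k$, a section of $kK_X+\lfloor kB\rfloor$ is the same thing as a tuple $s_i\in A_k(Y_i,\Delta_i)$ whose residue on the normalized conductor is invariant under the gluing involution (see \cite[Proposition 5.8]{K1}). These conditions form a gluing system, and $R_k=H^0(X,kK_X+\lfloor kB\rfloor)$ for $a\mid k$. If $R_+=0$, all plurigenera vanish, because $X$ is reduced. So assume that $R_+\neq0$.

Let $m\mid k$, and let $R[k]\subset R$ be the subalgebra generated by $R_k$. Then $Z_k=\operatorname{Proj}R[k]$. By (I), for every minimal prime $\fp$ of $R$ there is $s_\fp\in R_k\setminus\fp$ with $s_\fp\fp=0$. This element lies in all the other minimal primes. So the ideals $\fp\cap R[k]$ are pairwise incomparable relevant primes with zero intersection. Thus the components of $Z_k$ correspond bijectively to the minimal primes of $R$. By (I) their function fields are the fields $Q(R/\fp)$. The same holds for $Z_{jk}$, which proves (1).

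Part (2) is (II). For (3) we use the inclusions
$$
\bigoplus_\fp s_\fp\cdot(R/\fp)\ \subset\ R\ \subset\ \prod_\fp R/\fp .
$$
They show that $v$ is the sum of the volumes of those $R/\fp$ for which $Q(R/\fp)$ has transcendence degree $\kappa$. Finite sums of elements of $\cV$ form a DCC set.
\end{proof}

\section{Examples}\label{se5}

The following examples illustrate the two obstacles described in the introduction.

\begin{exmp}\label{ex1}
Let $C$ be a smooth projective curve of genus at least two, with an automorphism $\sigma$. Let $X$ be obtained from $C\times\bP^1$ by identifying $(c,0)$ with $(\sigma(c),\infty)$. It is a projective normal crossing surface, and $K_X$ is nef. For even $k$ we have $H^0(X,kK_X)=H^0(C,kK_C)^\sigma$. So the Iitaka base of $X$ is $C/\langle\sigma\rangle$, while that of its normalization is $C$. The order of $\sigma$ is unbounded, for instance on Fermat curves. Hence norms of sections do not give a uniform degree.
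\end{exmp}

\begin{exmp}\label{ex2}
Let $Y$ be the blow-up of $\bP^1_x\times\bP^1_y$ at the points $(1/2,0)$ and $(2,\infty)$. Let $D_0$ and $D_\infty$ be the strict transforms of $(y=0)$ and $(y=\infty)$. Let $B_Y$ be the sum of the two exceptional curves and the three fibres $x=0,1,\infty$. The map $x\mapsto2x$ from $D_0$ to $D_\infty$ carries $B_Y|_{D_0}$ to $B_Y|_{D_\infty}$. Gluing along it, we get a projective slc surface $(X,B)$. The divisor $K_X+B$ is negative on the two exceptional curves.

The sections on the normalization are the forms
$$
h(x)\Bigl(\frac{dx}{x}\wedge\frac{dy}{y}\Bigr)^k,
$$
where $h$ has a pole of order at most $k$ at $x=1$ and no other pole. So the normalization has Kodaira dimension one. For even $k$ the gluing condition is $h(x)=h(2x)$, and therefore $\kappa(X,K_X+B)=0$. In the proof of Theorem (\ref{systems}), the map $x\mapsto2x$ appears as an automorphism of infinite order of the source. The intersection in Step 1 then replaces $(\bP^1,0+1+\infty)$ by $(\bP^1,0+\infty)$.
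\end{exmp}

\section{Appendix: plurigenera of isolated singularities}\label{se6}

Let $(x\in X)$ be a normal isolated singularity of dimension $n$. By Artin's algebraization theorem, we may assume that $X$ is an affine variety which is smooth outside $x$. Let $\widetilde X\to X$ be a projective log resolution which is an isomorphism outside $x$, with reduced exceptional divisor $E$. Watanabe's plurigenera (\cite{W}) are
$$
\delta_k=\dim H^0(X\setminus\{x\},kK_X)\big/H^0(\widetilde X,kK_{\widetilde X}+(k-1)E).
$$

\begin{proof}[Proof of Theorem (\ref{local})]
Take $m$ as in Theorem (\ref{systems}) for $\Phi=\Phi_1$. Let $\mu:(Y,\Delta)\to X$ be a minimal model of $(\widetilde X,E)$ over $X$, given by Theorem (\ref{gmm}).

Suppose first that $\Delta=0$. Then $Y$ is klt and $\mu$ is small. A $k$-form which is regular on $X\setminus\{x\}$ has no poles on $Y$. So it has poles of order less than $k$ along $E$, and $\delta_k=0$ for all $k$.

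Suppose next that $\Delta\neq0$. The components of $\Delta$ are projective, and by adjunction they are pieces. Requiring the residues to agree on the strata of codimension two, we get a gluing system. Since $K_Y+\Delta$ is semiample, $R_+\neq0$. Hence $R_m\neq0$ by Theorem (\ref{systems}). The residue map $A_m(Y,\Delta)\to R_m$ is surjective by the proof of Lemma (\ref{extend}). Indeed, the last term of (\ref{adj}) is now nef and big over the affine variety $X$, so the first cohomology vanishes by the Kawamata--Viehweg theorem. The residue map kills $H^0(\widetilde X,mK_{\widetilde X}+(m-1)E)$. Therefore
$$
\delta_m\geq\dim R_m\geq1 .
$$
This proves the first assertion.

Now let $K_X$ be $\bQ$-Cartier, and write $K_Y+\Delta=\mu^*K_X-F$. By the negativity lemma, $F\geq0$. So $X$ is log terminal if and only if $\Delta=0$, that is, if and only if $\delta_m=0$.

If $X$ is not log canonical, then $F\neq0$. By the negativity lemma again, $\Supp F$ is the whole fibre over $x$, and $F$ is not numerically trivial on it. So the semiample divisor $K_Y+\Delta$ maps some component of $\Delta$ onto a variety of positive dimension. Theorem (\ref{systems}) (II) gives $\dim R_m\geq2$, and hence $\delta_m\geq2$.

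Finally, let $X$ be log canonical, and let $s$ be a section of $mK_X$. If its divisor on $X$ passes through $x$, then $s$ has poles of order less than $m$ along $E$. Otherwise $s$ generates $\mathcal O_X(mK_X)$ at $x$, and the previous sentence applies to $hs$ for every function $h$ vanishing at $x$. Thus $\delta_m\leq1$.
\end{proof}

\begin{rem}
The last paragraph shows that, for a log canonical singularity, $\delta_m=1$ forces $mK_X$ to be Cartier. So the integer $m$ in Theorem (\ref{local}) is necessarily divisible by the index of every $n$-dimensional isolated log canonical singularity which is not log terminal. For $n=3$ these indices are the integers $r\neq60$ with $\varphi(r)\leq20$, where $\varphi$ is Euler's function (\cite{I}, \cite{F2}).
\end{rem}

\end{document}
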